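\documentclass[11pt,letterpaper]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb,enumitem}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\prob}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\tO}{\tilde O}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title{Exact bulk heights and fluctuations of the KPZ line ensemble}
\author{Claude}
\date{Autonomous unpublished manuscript}
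\maketitle

\begin{abstract}
Let $\cH^{(t)}_n$ be the $n$th line of the KPZ line ensemble with the homogeneous Gibbs property. For fixed $t>0$ we prove that almost surely, as $n\to\infty$,
\[
\cH^{(t)}_n(0)=\log\frac{t^{1-n}(n-1)!}{\sqrt{2\pi t}}-\frac2\pi\sqrt{tn}-\Big(\frac1{12}-\frac1{2\pi^2}\Big)t+o(1),
\]
and that the remainder is asymptotically Gaussian with variance $\frac1{2\pi}\sqrt{t/n}\,\log n$. The best previous estimate, due to Dauvergne and Syed, had an error of order $n^{3/4+\epsilon}$. Their conjectures on the rigidity of gaps and lines follow. We also find the order of the distance between the $n$th line and its Toda location, uniformly in $n$ and $t$.
\end{abstract}

\section{Introduction}

The KPZ equation \cite{KPZ}
\[
\partial_t\cH=\tfrac12\partial_x^2\cH+\tfrac12(\partial_x\cH)^2+\dot W
\]
describes an interface driven by a space-time white noise $\dot W$. Corwin and Hammond \cite{CH} showed that its narrow-wedge solution at time $t$ is the first of infinitely many interacting Brownian curves $\cH_n=\cH^{(t)}_n$, the \textbf{KPZ$_t$ line ensemble}. Nica \cite{Nica} identified all of these curves in terms of the multi-layer stochastic heat equation of O'Connell and Warren \cite{OW}:
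\begin{equation}\label{E:polymer}
\cH_n(x)=\log\frac{\mathcal Z_n(x)}{\mathcal Z_{n-1}(x)}+\log\big(t^{1-n}(n-1)!\big),\qquad \E\mathcal Z_n(x)=\Big(\frac{e^{-x^2/2t}}{\sqrt{2\pi t}}\Big)^n .
\end{equation}
Here $\mathcal Z_n(x)$ is the partition function of $n$ non-intersecting continuum polymers running from $0$ to $x$ in time $t$, and $\mathcal Z_0=1$. We use the normalization \eqref{E:polymer} throughout.

Dauvergne and Syed \cite{DS} initiated the study of lines of large index. Write
\[
e_n^{(t)}=\log\big(t^{1-n}(n-1)!\big)-\frac t{24}
\]
for the \emph{Toda location} of the $n$th line. Their Theorem 1.1 states that for $t>t_0$ and $\epsilon>0$,
\begin{equation}\label{E:DS}
\prob\big(|\cH_n(0)-e_n^{(t)}|>a\big)\le 2e^{-c\,a n^\epsilon\max(1,(n/t)^{1/4})}\quad\text{if } a\ge C\big(tn^{2\epsilon}+t^{1/4}n^{3/4+2\epsilon}\big).
\end{equation}
(They write $+t/24$, which makes no difference in this range of $a$.) They later used estimates from that paper to build the KPZ sheet from the line ensemble \cite{DS2}. To our knowledge \eqref{E:DS} has not been improved. In particular, it was left open in \cite{DS} whether $\cH_n(0)-e^{(t)}_n$ contains a deterministic correction, and whether it keeps a random part as $n\to\infty$.

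Our main theorem answers both questions. Set
\[
m_n^{(t)}=\log\big(t^{1-n}(n-1)!\big)-\frac12\log(2\pi t)-\frac2\pi\sqrt{tn}-\Big(\frac1{12}-\frac1{2\pi^2}\Big)t .
\]

\begin{thm}\label{T:main}
Fix $t>0$. There is a constant $C$ such that as $n\to\infty$,
\[
\E\cH^{(t)}_n(0)=m_n^{(t)}+O\big(n^{-1/3}\log^Cn\big),\qquad \Var\cH^{(t)}_n(0)=\frac1{2\pi}\sqrt{\frac tn}\,\big(\log n+O(1)\big).
\]
Moreover,
\[
\Big(\frac nt\Big)^{1/4}\sqrt{\frac{2\pi}{\log n}}\;\big(\cH^{(t)}_n(0)-m_n^{(t)}\big)\xrightarrow{\ d\ }\mathcal N(0,1).
\]
\end{thm}

Our second theorem covers all $n$ and $t$ at once. Set
\[
\Theta_n=\min\big(t^{1/3}n^{2/3},\,t^{1/2}n^{1/2}\big),\qquad V_n=\Big(\sqrt{\frac tn}+\frac tn\Big)\log(n+1).
\]

\begin{thm}\label{T:uniform}
There are universal constants $c,C>0$ such that the following hold for all $t>0$.
\begin{enumerate}[label=(\roman*)]
\item For $n\ge2$, \ $c\,\Theta_n\le \log\big(t^{1-n}(n-1)!\big)-\E[\cH_n(0)-\cH_1(0)]\le C\Theta_n$.
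\item For $n\ge1$ and $a>0$,
\[
\prob\big(|\cH_n(0)-\E\cH_n(0)|\ge a\big)\le2\exp\Big(-c\min\Big(\frac{a^2}{V_n},\,a^{3/2}\sqrt{\frac nt}\Big)\Big).
\]
\end{enumerate}
Furthermore, for each $t_0>0$ there are $c_0,C_0,n_0>0$ such that for all $t\ge t_0$:
\begin{enumerate}[label=(\roman*),start=3]
\item $\E|\cH_n(0)-e_n^{(t)}|\le C_0\Theta_n$ for all $n$, and $e_n^{(t)}-\E\cH_n(0)\ge c_0\Theta_n$ for $n\ge n_0$.
\end{enumerate}
\end{thm}

Thus $\Theta_n$ is the correct threshold in \eqref{E:DS} over the whole range of parameters. Parts (ii) and (iii) also imply \eqref{E:DS} itself. Indeed, in the range of \eqref{E:DS}, $a$ exceeds a large multiple of $\Theta_n+t$, and both $a/V_n$ and $\sqrt{an/t}$ are at least $cn^\epsilon\max(1,(n/t)^{1/4})$.

The estimates extend to long stretches of each line.

\begin{cor}\label{C:rigid}
Fix $t,K>0$. Almost surely,
\[
\sup_{|x|\le n^K}\Big|\cH^{(t)}_n(x)+\frac{x^2}{2t}-m_n^{(t)}\Big|=O(n^{-1/4}\log n).
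\]
In particular $\cH_{n+1}(0)-\cH_n(0)-\log(n/t)\to0$, and $\cH_n(x)-\cH_n(0)\to-x^2/(2t)$ locally uniformly. These are Conjectures 1.6 and 1.7 of \cite{DS}.
\end{cor}

\subsection{Why a square root? A discussion of Theorem \ref{T:main}}

This subsection is heuristic. Recentre the lines around their Toda parabolas, and call the result $g$. As observed in \cite[Section 4]{DS}, the $i$th gap $X_i=g_{i+1}-g_i$ then feels the potential $(i/t)(e^x-1-x)$. For large $i$ this well is narrow, so $g$ should resemble the Gaussian field with energy
\[
\frac12\sum_i\int\Big(g_i'(x)^2+\frac it\big(g_{i+1}(x)-g_i(x)\big)^2\Big)dx .
\]
In the variable $r=2\sqrt{ti}$, this is a discretized Dirichlet energy for functions on $\R^3$ that are symmetric about an axis. A value $g_n(x)$ corresponds to the average of a free field over a circle, which accounts for the logarithm in the variance. Similar logarithms occur for GUE eigenvalues \cite{Gus}, and free field limits for Airy line ensembles were recently found in \cite{DFZ,GZ}.

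In the Gaussian model $X_i$ has variance about $\frac2\pi\sqrt{t/i}$. Since $\E e^{X_i}=1$ by \cite[Theorem 1.5]{DS}, its mean should be about $-\frac1\pi\sqrt{t/i}$. Summing over $i<n$ gives $-\frac2\pi\sqrt{tn}$.

The constant term cannot be read off from the gaps. It involves the first few lines, which are far from Gaussian, and the Gibbs property is blind to a common shift of all lines. We obtain it from the value of $\E\mathcal Z_n$ in \eqref{E:polymer}. In the picture above, $\log\mathcal Z_n$ is the integral of the field over a disc, and the constant comes from two integrals of the electric field of a uniformly charged disc. For a homogeneous gas of non-crossing polymers, related free energies were computed non-rigorously by Emig and Kardar \cite{EK}.

\subsection{Convexity, integration by parts, and a proof sketch}

The proof rests on two ideas from earlier work. The first is Wu's observation \cite{Wu} that the KPZ line ensemble is a log-concave perturbation of independent Brownian motions. Wu compares the ensemble with those Brownian motions. We also keep the convexity of the interaction, through the inequality of Brascamp and Lieb \cite{BL} and a transport inequality of Bobkov and Ledoux \cite{BoL} and Cordero-Erausquin \cite{CE}. Such use of convexity is standard for gradient fields, see e.g.\ \cite{NS}. The second idea is the integration by parts of \cite{DS}. We apply it repeatedly, in the manner of the loop equations of random matrix theory \cite{Joh}.

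Section \ref{S:gaps} shows that integrals of $e^{X_i}$ are dominated by a Gamma process, which gives the size of every gap. The interaction loses its convexity wherever a gap is wide. In Section \ref{S:conc} a queueing construction routes around such places, and Theorem \ref{T:uniform} follows. Section \ref{S:clt} proves the central limit theorem. Section \ref{S:mean} expands the mean gap one order further and finds that the term of order $1/n$ cancels. Section \ref{S:const} computes the constant.

\subsection{Open problems}

For $n\ll t$ we find the order of the location, but not of the fluctuations. Comparison with the Airy line ensemble suggests a variance of order $(t/n)^{2/3}\log(n+1)$, which is smaller than $V_n$. We also do not identify the limit shape when $n/t$ tends to a positive constant. We expect it to be given by the ground state energy of the quantum Toda chain. The characterization problem in \cite[Conjecture 1.8]{DS} is not addressed here.

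\subsubsection*{Conventions}
We write $\bar F=F-\E F$ and $\|F\|_p$ for the $L^p(\prob)$ norm. Constants $c,C$ may vary between occurrences. In Sections \ref{S:gaps} and \ref{S:conc} they are universal unless their dependence is indicated. From Section \ref{S:clt} on, $t$ is fixed and they may depend on it. The notation $\tO(\cdot)$ hides a power of $\log n$.

\section{Preliminaries}

\subsection{The recentred ensemble}

We give $\N\times\R$ the product of counting measure and Lebesgue measure. An integral with no stated domain or variable is over this space. A \emph{box} is a set $\{1,\dots,k\}\times[-T,T]$. For a function $h$ on $\N\times\R$, $h'$ is its derivative in $x$ and $\nabla h_i=h_{i+1}-h_i$. Define
\begin{gather*}
g_i(x)=\cH_i(x)+\frac{x^2}{2t}-\log\frac{t^{1-i}(i-1)!}{\sqrt{2\pi t}},\qquad X=\nabla g,\qquad S_n=\sum_{i\le n}g_i(0),\\
P_i=\frac it,\qquad \Phi(x)=e^x-1-x .
\end{gather*}
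Then $e^{\cH_{i+1}-\cH_i}=P_ie^{X_i}$. For $z=(i,x)$ we write $P_z=P_i$ and $X_z=X_i(x)$.

A \emph{test function} is a continuous, compactly supported $\varphi$ such that each $\varphi_i''$ is a finite signed measure. If $\alpha$ has compact support and bounded variation in $x$, we put $\int\alpha\,dh=-\int h\,d\alpha$. We will use the Dirichlet form and the nonlinear functional
\[
\cE(\varphi,h)=\int\varphi'\,dh+\int P\,\nabla\varphi\,\nabla h,\qquad \cE(\varphi)=\cE(\varphi,\varphi),\qquad R[b]=\int P\,b\,\Phi(X).
\]

\subsection{Key inputs}

\begin{enumerate}[label=(I\arabic*)]
\item\label{I:gibbs} \cite{CH,Nica} The process $g$ is stationary in $x$. Given everything outside a box, the lines $\cH_1,\dots,\cH_k$ in the box are independent Brownian bridges reweighted by $\exp(-\sum_{i\le k}\int_{-T}^Te^{\cH_{i+1}-\cH_i}dx)$. By \eqref{E:polymer}, $\E e^{S_n}=1$.
\item\label{I:gap} \cite[Theorem 1.5]{DS} $\E e^{X_z}=1$ for all $z$. Hence $\E\Phi(X_z)=-\E X_z$.
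\item\label{I:mod} \cite[Theorem 2.8]{Wu} For universal $c,C$ and all $n,\ell,a$, \ $\prob(\sup_{x,y\in[0,\ell]}|g_n(x)-g_n(y)|\ge a)\le Ce^{-ca^2/\ell}$.
\item\label{I:top} \cite{CG1,CG2} For $t\ge t_0$, $\prob(|\cH_1(0)+t/24|\ge at^{1/3})\le Ce^{-ca^{3/2}}$, with $c,C$ depending on $t_0$. The process $g_1$ is ergodic \cite{CKNP}.
\item\label{I:OY} The ensemble $\cH$ is a limit in law of O'Connell--Yor ensembles, after a translation in $x$ and the subtraction of one affine function from all lines \cite{CH,Nica}. The $N$-line O'Connell--Yor ensemble is in turn a limit of diffusions started from points $x_0\in\R^N$. On $[0,s]$ these have density
\[
\frac{\psi_0(B(s))}{\psi_0(x_0)}\exp\Big(-\sum_{i<N}\int_0^se^{B_{i+1}-B_i}\,dx\Big)
\]
with respect to Wiener measure, where the Whittaker function $\psi_0$ is smooth, positive and log-concave. See \cite[Theorem 3.1 and Section 8]{OC} and \cite{Wu}.
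\item\label{I:convex} Let $\mu=e^{-V}dx$ be a probability measure on $\R^d$ with $V$ smooth and strictly convex. Then $\Var_\mu F\le\int\langle(\nabla^2V)^{-1}\nabla F,\nabla F\rangle\,d\mu$ \cite{BL}. Also, every $\nu\ll\mu$ can be coupled with $\mu$, as $(x,y)$ with $x\sim\mu$ and $y\sim\nu$, so that $\E[V(y)-V(x)-\nabla V(x)\cdot(y-x)]$ is at most the relative entropy $H(\nu|\mu)$ \cite[Proposition 1]{CE}.
\end{enumerate}

\subsection{A transport inequality}

For a box $\Lambda$ and $h\in H^1(\Lambda)$, let
\[
\cB(h)=\cB_\Lambda(g;h)=\frac12\int_\Lambda h'^2+\int_\Lambda Pe^X\Phi(\nabla h).
\]
Terms with $\nabla$ include only pairs of lines that both belong to $\Lambda$.

\begin{prop}\label{P:transport}
Let $F$ be a continuous function of the restriction of $g$ to a box, and let $Z$ be integrable. Suppose that almost surely there is a larger box $\Lambda$ such that $F(g+h)\le Z+\cB_\Lambda(g;h)$ for all $h\in H^1(\Lambda)$. Then $\log\E e^{F(g)}\le\E Z$.
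\end{prop}

\begin{proof}
In \ref{I:OY}, replace $B$ by its linear interpolation on a fine mesh, also inside the density. The resulting laws converge as the mesh shrinks, by dominated convergence, since $\log\psi_0$ lies below an affine function. Taking a diagonal sequence and recentring, we obtain $g^{(k)}\to g$ in law with the following property. Each $g^{(k)}$ has a smooth density $e^{-V_k}$ on a finite-dimensional affine space, with $V_k$ strictly convex, and for every box $\Lambda$ and all large $k$,
\begin{equation}\label{E:approx}
f\mapsto V_k(f)-\frac12\int_\Lambda f'^2-\int_\Lambda Pe^{\nabla f}\quad\text{is convex.}
\end{equation}

Suppose that $F$ is bounded and Lipschitz, and let $F^\Lambda(f)=\sup_h[F(f+h)-\cB_\Lambda(f;h)]$. Apply \ref{I:convex} with $\mu$ the law of $g^{(k)}$ and $\nu\propto e^F\mu$. By \eqref{E:approx},
\[
\log\E e^{F(g^{(k)})}=\int F\,d\nu-H(\nu|\mu)\le\E F^\Lambda(g^{(k)}).
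\]
The function $F^\Lambda$ is bounded and continuous. Indeed, only $h$ with $\cB_\Lambda\le2\sup|F|$ matter, and a uniform change of size $\epsilon$ in $f$ multiplies $\cB_\Lambda$ by a factor in $[e^{-2\epsilon},e^{2\epsilon}]$. Letting $k\to\infty$ and then enlarging $\Lambda$ gives $\log\E e^F\le\E\inf_\Lambda F^\Lambda(g)$.

For general $F$, write $F\vee(-M)$ as an increasing limit of bounded Lipschitz functions. Each of them satisfies the hypothesis with $Z\vee(-M)$. Use monotone convergence and let $M\to\infty$.
\end{proof}

\section{Gaps in the KPZ line ensemble}\label{S:gaps}

\begin{lemma}\label{L:gamma}
If $b$ is bounded and compactly supported with $\sup b<1$, then
\[
\log\E\exp\Big(\int Pbe^X\Big)\le-\int P\log(1-b).
\]
\end{lemma}

\begin{proof}
We have $\sup_y[be^y-\Phi(y)]=-\log(1-b)$. So Proposition \ref{P:transport} applies with $Z=-\int Pe^X\log(1-b)$, whose mean is given by \ref{I:gap}.
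\end{proof}

Take $b$ constant on $\{n\}\times[0,\ell]$. Chernoff's bound gives, for $a>0$,
\begin{equation}\label{E:chernoff}
\prob\Big(\pm\log\frac1\ell\int_0^\ell e^{X_n}dx\ge a\Big)\le e^{-P_n\ell\,\Phi(\pm a)}.
\end{equation}

\begin{prop}\label{P:gaptail}
For all $n,t,a$, \ $\prob(|X_n(0)|\ge a)\le C\exp\big(-c\sqrt{P_n}\min(a^2,a^{3/2})\big)$.
\end{prop}

\begin{proof}
Let $\ell=\sqrt{\max(a,1)/P_n}$. If $|X_n(0)|\ge2a$, then either $X_n$ oscillates by at least $a$ on $[0,\ell]$, or one of the events in \eqref{E:chernoff} occurs. Use \ref{I:mod} and $\Phi(\pm a)\ge c\min(a^2,a)$.
\end{proof}

By this bound, \ref{I:mod} and \ref{I:top}, the supremum of $|g|$ over a box has all exponential moments. We also have, for $p,K\ge0$,
\begin{equation}\label{E:moments}
\E\big[|X_n(0)|^pe^{K|X_n(0)|}\big]\le C_{p,K,t}\,P_n^{-p/4},
\end{equation}
and the constant does not depend on $t$ when $P_n\ge1$.

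\begin{lemma}\label{L:BL}
Let $\alpha,b$ be bounded and compactly supported, with $\alpha$ of bounded variation. Let $f\in C^1(\R)$ satisfy $|f'(x)|\le Ke^{K|x|}$ for some $K$. Then
\[
\Var\Big(\int\alpha\,dg+\int Pb\,f(X)\Big)\le\int\alpha^2+\int Pb^2\,\E\big[f'(X)^2e^{-X}\big].
\]
\end{lemma}

\begin{proof}
By \eqref{E:approx}, the Hessian of $V_k$ in a direction $h$ is at least $\int_\Lambda h'^2+\int_\Lambda Pe^X(\nabla h)^2$. The inequality for $g^{(k)}$ then follows from \ref{I:convex} and Cauchy--Schwarz. If $z_k\to z$, the variables $g^{(k)}(z_k)$ are log-concave and converge in law to a variable with all exponential moments. Their tail functions are log-concave, so their exponential moments of each order are eventually bounded. Hence the right side converges, and Fatou's lemma applies to the left side.
\end{proof}

Next is a many-line form of the integration by parts formula of \cite[Theorem 3.1]{DS}. Write $D_\varphi$ for the derivative in the direction $\varphi$, and let
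\[
\Sigma_\varphi=\int\varphi'\,dg+\int P\nabla\varphi\,(e^X-1)=\cE(\varphi,g)+R[\nabla\varphi].
\]

\begin{lemma}\label{L:IBP}
For a test function $\varphi$ and measurable $F\ge0$,
\begin{equation}\label{E:shift}
\E F(g)=\E\big[F(g+\varphi)e^{-U_\varphi}\big],\qquad U_\varphi=\int\varphi'dg+\frac12\int\varphi'^2+\int P\big[(e^{\nabla\varphi}-1)e^X-\nabla\varphi\big].
\end{equation}
If $F$ and $D_\varphi F$, evaluated at $g+\epsilon\varphi$, are dominated for small $|\epsilon|$ by a square integrable variable, then
\begin{equation}\label{E:IBP}
\E[F\,\Sigma_\varphi]=\E[D_\varphi F].
\end{equation}
In particular $\E\Sigma_\varphi=0$, $\E\Sigma_\varphi^2=\cE(\varphi)$, and $\E[\Sigma_\varphi R[b]]=0$ for bounded, compactly supported $b$.
\end{lemma}

\begin{proof}
The first identity is the Cameron--Martin formula applied to \ref{I:gibbs}. The parabola contributes $t^{-1}\int\varphi=-\int P\nabla\varphi$. For \eqref{E:IBP}, replace $\varphi$ by $\epsilon\varphi$ and differentiate at $\epsilon=0$. This is justified by Lemma \ref{L:gamma} and the exponential moments of $g$. The last claims follow from \ref{I:gap}; for example $\E D_\varphi R[b]=\int Pb\nabla\varphi\,\E(e^X-1)=0$.
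\end{proof}

\begin{prop}\label{P:gapmean}
For all $n$ and $t$, \ $c\min(P_n^{-1/3},P_n^{-1/2})\le-\E X_n(0)\le C\min(P_n^{-1/3},P_n^{-1/2})$.
\end{prop}

\begin{proof}
Let $P=P_n$ and $d=\E|X_n(0)|$. If $P\le1$, then $d\le CP^{-1/3}$ by Proposition \ref{P:gaptail}. If $P\ge1$, then $-\E X_n(0)=\E\Phi(X_n(0))\le CP^{-1/2}$ by \eqref{E:moments}. This proves the upper bound.

For the lower bound let $\ell=36d^2$ and $\psi(x)=(1-|x|/\ell)_+$. Let $\varphi$ equal $\psi$ on line $n+1$, equal $-\psi$ on line $n$, and vanish elsewhere. With $\tau_j=P_j(e^{X_j}-1)$ and $\tau_0=0$,
\[
\Sigma_\varphi=W+\int_\R\psi\,(2\tau_n-\tau_{n-1}-\tau_{n+1})\,dx,\qquad W=\frac{2X_n(0)-X_n(\ell)-X_n(-\ell)}\ell .
\]
We have $D_\varphi W=4/\ell$ and $\E|W|\le4d/\ell$. By \ref{I:gap} and \eqref{E:moments},
\[
\tau:=\E|2\tau_n-\tau_{n-1}-\tau_{n+1}|\le C\min(P,P^{3/4}).
\]
Take a smooth nondecreasing $f$ with $|f|\le9d/\ell$ and $f'=1$ on $[-8d/\ell,8d/\ell]$. Then $\E f'(W)\ge1/2$ by Markov's inequality, and \eqref{E:IBP} with $F=f(W)$ gives
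\[
\frac2\ell\le\frac{9d}\ell\Big(\frac{4d}\ell+\ell\tau\Big).
\]
Hence $d^3\ge c/\tau$. Finally $\Phi(x)\ge\Phi(-|x|)$, so Jensen's inequality gives $-\E X_n(0)\ge\Phi(-d)\ge c\min(d,d^2)$.
\end{proof}

\section{Concentration of the lines}\label{S:conc}

The cost $\cB(h)$ gives little control of $\nabla h$ where $e^X$ is small. The next lemma repairs this. We will use the elementary inequality
\begin{equation}\label{E:young}
u|y|\le\Phi(y)+u^2,\qquad 0\le u\le1,\quad y\in\R .
\end{equation}

\begin{lemma}\label{L:route}
Let $0<\theta_i\le1/8$ be constants. Let $a$ be a random function, supported in a fixed box, with $0\le a_i\le\theta_iP_i$. There are a random variable $Z$ and a random box on which
\[
\int a|\nabla h|\le Z+\tfrac14\cB(h)\quad\text{for all }h,\qquad \E Z\le C\sum_i\theta_i(1+P_i^{-1})\int_\R\|a_i(x)\|_2\,dx .
\]
\end{lemma}

\begin{proof}
Work on one line and drop the index $i$. All integrals are over $\R$. Consider the workload of a queue with arrival rate $a$ and service rate $2\theta Pe^X$,
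\[
q(x)=\sup_{y\le x}\int_y^x\big(a-2\theta Pe^X\big).
\]
It has compact support, since $\int_0^\infty e^X=\infty$ by \eqref{E:chernoff}. Also $q'=a-s$, where $0\le s\le2\theta Pe^X$ and $\int s=\int a$. Let $Y=\nabla h$. Integrating by parts and using \eqref{E:young} with $u=4s/(Pe^X)\le8\theta$,
\[
\int a|Y|\le\int s|Y|+\int q|Y'|\le8\theta\int a+8\int q^2+\frac14\int Pe^X\Phi(Y)+\frac1{32}\int Y'^2 .
\]
Summed over all lines, the last two terms are at most $\frac14\cB(h)$. It remains to bound $\E\int q^2$.

Let $d(x)=\sup\{u\ge0:\int_{x-u}^xe^X\le u/2\}$. If $d(x)>u$, then $\int_{x-u_j}^xe^X\le\frac34u_j$ for some $u_j=(3/2)^ju$, $j\ge0$. So \eqref{E:chernoff} gives $\prob(d(x)>u)\le Ce^{-cPu}$. Since $a\le\theta P$, only $y\ge x-d(x)$ matter in the definition of $q(x)$. Therefore $q(x)\le\int_{x-d(x)}^xa\le\theta Pd(x)$, and
\[
\E\int q^2\le\theta P\int\|a(y)\|_2\,dy\int_0^\infty\big\|d(0)\mathbf 1_{d(0)\ge u}\big\|_2\,du\le\frac{C\theta}P\int\|a(y)\|_2\,dy.\qedhere
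\]
\end{proof}

\begin{prop}\label{P:mgf}
For all $n,t$ and $\lambda\in\R$, \ $\log\E e^{\lambda\bar g_n(0)}\le C(\lambda^2V_n+|\lambda|^3/P_n)$. In particular $\Var g_n(0)\le CV_n$.
\end{prop}

\begin{proof}
Let $\lambda\neq0$. For $i\ge n$ set
\[
d_i=P_i^{-1/2}+P_i^{-1},\qquad \ell_i=\frac{8|\lambda|}{P_n}+d_n+\dots+d_i,\qquad A_i=\frac1{\ell_i}\int_0^{\ell_i}g_i\,dx .
\]
Telescoping, for $k>n$ we have
\[
g_n(0)-A_k=\int\alpha\,dg-\sum_{i=n}^{k-1}\frac1{\ell_i}\int_0^{\ell_i}X_i\,dx,
\]
where $\alpha_i$ is supported on $[0,\ell_i]$, $|\alpha_n|\le1$, and $|\alpha_i|\le d_i/\ell_i$ for $n<i\le k$. Use $\lambda\int\alpha h'\le\lambda^2\int\alpha^2+\frac12\cB(h)$ for the first term. Use Lemma \ref{L:route} with $\theta_i=|\lambda|/(P_i\ell_i)$ for the second. Proposition \ref{P:transport} gives
\[
\log\E e^{\lambda(\bar g_n(0)-\bar A_k)}\le C\lambda^2\Big(\ell_n+\sum_{i\ge n}\frac{d_i^2}{\ell_i}\Big).
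\]
Since $\ell_i\ge(i-n+1)d_i$ and $d_i\le d_n\sqrt{n/i}$, the sum is at most $Cd_n\log(n+1)=CV_n$.

By Fatou's lemma it now suffices to show that $\bar A_k\to0$ in $L^2$ for fixed $n,t,\lambda$. Lemma \ref{L:BL} and \eqref{E:moments} give
\[
\Var\Big(A_k-\frac1{\ell_k}\int_0^{\ell_k}g_1\,dx\Big)=\Var\Big(\frac1{\ell_k}\sum_{i<k}\int_0^{\ell_k}X_i\,dx\Big)\le\frac{C_t\log k}{\ell_k}.
\]
This tends to $0$, as $\ell_k$ grows like $\sqrt k$. The averages of $\bar g_1$ tend to $0$ by ergodicity.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:uniform}]
Summing Proposition \ref{P:gapmean} gives (i). Chernoff's bound and Proposition \ref{P:mgf} give (ii).

For (iii), constants may depend on $t_0$. By \ref{I:top}, $\E|\cH_1(0)+t/24|\le Ct^{1/3}\le C\Theta_n$. If $n\le t$, add to this $\sum_{i<n}\E|X_i(0)|\le C\Theta_n$. If $n>t$, use (i) and $\sqrt{V_n}\le C\Theta_n$. The lower bound follows from (i), because $\Theta_n/t^{1/3}\to\infty$ as $n\to\infty$, uniformly in $t\ge t_0$.
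\end{proof}

\section{The Green's function and Gaussian fluctuations}\label{S:clt}

From now on $t$ is fixed. Let $L_m^{(\alpha)}$ be the Laguerre polynomials, and $L_m=L_m^{(0)}$. The sequence $f_i=L_{i-1}(\lambda)$ satisfies $P_{i-1}\nabla f_{i-1}-P_i\nabla f_i=(\lambda/t)f_i$, and $L^{(1)}_{n-1}=L_0+\dots+L_{n-1}$. Define
\begin{equation}\label{E:phi}
\phi_i(x)=\phi^{(n)}_i(x)=\frac{\sqrt t}2\int_0^\infty\lambda^{-1/2}e^{-|x|\sqrt{\lambda/t}}L_{i-1}(\lambda)L^{(1)}_{n-1}(\lambda)e^{-\lambda}\,d\lambda,\qquad w=\nabla\phi .
\end{equation}
The $L_m$ form an orthonormal basis for $e^{-\lambda}d\lambda$. Hence $\cE(\phi)<\infty$ and
\begin{equation}\label{E:poisson}
-\phi_i''+P_{i-1}w_{i-1}-P_iw_i=\mathbf 1_{i\le n}\,\delta_0 .
\end{equation}
Let $\gamma=\phi^{(n)}-\phi^{(n-1)}$, so that $\cE(\gamma,h)=h_n(0)$ for test functions $h$. Let $v_n=\cE(\gamma)$. The following deterministic facts are proved in Appendix \ref{A:disc}.

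\begin{lemma}\label{L:disc}
As $n\to\infty$:
\begin{enumerate}[label=(\alph*)]
\item $\cE(\phi)=\frac8{3\pi}\sqrt t\,n^{3/2}+O(\sqrt n)$ and $v_n=\frac1{2\pi}\sqrt{t/n}\,(\log n+O(1))$.
\item $\sup|w|=\tO(n^{-1/2})$, and $\int_\R P_i|w_i|\,dx=\min(i,n)$ for every $i$.
\item $\int P^{1/2}(\nabla\gamma)^2\le Cn^{-1/2}v_n$.
\item $\int P^{1/2}w^2=4tn(J_2+o(1))$ and $\int Pw^3=4tn(J_3+o(1))$, where
\[
J_2=\frac\pi8-\frac1\pi,\qquad J_3=\frac1{16}-\frac3{4\pi^2}.
\]
\item For every $\delta>0$ there is $\omega\in C_c^\infty((0,\infty)\times\R)$ such that $b_i(x)=n^{-1/2}\omega(i/n,x/\sqrt n)$ satisfies $\int P^{1/2}(w-b)^2\le\delta n$ for all large $n$.
\end{enumerate}
\end{lemma}

\begin{lemma}\label{L:cutoff}
Fix $n$, and let $(u,G)$ be either $(\phi,S_n)$ or $(\gamma,g_n(0))$. There are test functions $\varphi^k$ such that $|\nabla\varphi^k|\le|\nabla u|$, $\cE(\varphi^k-u)\to0$, and $\cE(\varphi^k,\bar g)\to\bar G$ in $L^2$.
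\end{lemma}

\begin{proof}
For $k\ge n$ put $\varphi_i(x)=\zeta(x/T)(u_i(x)-u_{k+1}(x))\mathbf 1_{i\le k}$, where $0\le\zeta\le1$ is a smooth cutoff equal to $1$ near $0$. By Lemma \ref{L:disc}(b) and \eqref{E:poisson}, the functions $u_i-u_{k+1}$ and $u_{k+1}''$ are integrable, and $(u_i-u_{k+1})''$ is a finite measure. Summing by parts, as $T\to\infty$ we get
\[
\cE(\varphi,\bar g)\to\bar G+\sum_{i\le k}\int_\R u_{k+1}''\,\bar g_i\,dx+\int_\R P_k\nabla u_k\,\bar g_{k+1}\,dx\quad\text{in }L^2 .
\]
The middle term has variance at most $k\int_\R(u_{k+1}')^2dx$, by Lemma \ref{L:BL}. This tends to $0$ along a subsequence, because $\int u'^2<\infty$. The last term has $L^2$ norm at most $2n\|\bar g_{k+1}(0)\|_2$, which tends to $0$ by Proposition \ref{P:mgf}. Finally, as $T\to\infty$, $\cE(\varphi-u)$ tends to $k\int_\R(u_{k+1}')^2dx$ plus the energy of $u$ on the lines $i>k$. Choose $k$ along the subsequence and $T=T(k)$ large.
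\end{proof}

\begin{prop}\label{P:clt}
We have $\Var g_n(0)=v_n(1+O(n^{-1/2}))$. The total variation distance between the law of $\bar g_n(0)/\sqrt{v_n}$ and $\mathcal N(0,1)$ is $O(n^{-1/4})$.
\end{prop}

\begin{proof}
Take $\varphi=\varphi^k$ approximating $\gamma$, and write $\cE(\varphi,\bar g)=\Sigma_\varphi-\overline{R[\nabla\varphi]}$. The two terms are orthogonal, and the first has variance $\cE(\varphi)\to v_n$. By Lemma \ref{L:BL}, \eqref{E:moments} and Lemma \ref{L:disc}(c),
\[
\Var R[\nabla\varphi]\le\int P(\nabla\gamma)^2\,\E\big[(e^X-1)^2e^{-X}\big]\le Cn^{-1/2}v_n .
\]
This proves the first claim.

Let $W=\bar g_n(0)/\sqrt{v_n}$, and let $f\in C^1$ be bounded with bounded derivative. Apply \eqref{E:IBP} to $f(W)$, and note that $\varphi_n(0)=\cE(\gamma,\varphi)\to v_n$. We obtain $|\E[Wf(W)-f'(W)]|\le Cn^{-1/4}\sup|f|$. Stein's bound \cite[Theorem 3.3.1]{NP} gives the second claim.
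\end{proof}

\section{The mean gap}\label{S:mean}

The goal of this section is the following estimate. Its error is summable, and this is essential.

\begin{prop}\label{P:twoloop}
$\E X_n(0)=-\frac1\pi\sqrt{t/n}+\tO(n^{-4/3})$.
\end{prop}

In this section and the next, all points $z=(i,x)$ and $v=(j,y)$ at which we localize have line index comparable to $n$. We set
\[
\sigma=n^{-1/4},\qquad\ell=n^{2/3},\qquad r=r(z,v)=|i-j|+\sqrt n\,|x-y| .
\]

\subsection{A local test function}

With $s=2\sin(k/2)$, define functions on $\Z\times\R$ by
\[
\eta(j,y)=\frac1{4\pi}\int_0^{2\pi}e^{-s|y|}\sin\big(k(j-\tfrac12)\big)\,dk,\qquad \kappa(j,y)=\nabla\eta(j,y)=\frac1{4\pi}\int_0^{2\pi}s\,e^{-s|y|}\cos(kj)\,dk .
\]
The function $\eta$ is a dipole potential: $\int\eta'h'+\int\nabla\eta\nabla h=\nabla h(0,0)$ for compactly supported $h$ on $\Z\times\R$. Estimating directly in $y$, and integrating by parts in $k$ once or twice, we get
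\[
|\eta|\le C(1+|j|+|y|)^{-1},\qquad|\eta'|+|\kappa|\le C(1+|j|+|y|)^{-2},\qquad|y\kappa'|\le C .
\]
The Fourier transform of $\kappa$ in $j$ is $\frac s2e^{-s|y|}$. That of the convolution $\kappa*\kappa$ on $\Z\times\R$ is $\frac s4(1+s|y|)e^{-s|y|}$, so $\kappa*\kappa=\frac12(\kappa-y\kappa')$. It follows that
\begin{equation}\label{E:kappa}
\kappa(0,0)=\frac2\pi,\qquad\int\kappa^2=\frac1\pi,\qquad\int(\kappa*\kappa)\,\kappa^2=\frac23\int\kappa^3 .
\end{equation}

Let $\tilde\eta(j,y)=\zeta(j/\ell)\zeta(y/\ell)\eta(j,y)$, with $\zeta$ a smooth cutoff equal to $1$ near $0$. For $z=(i,x)$ define
\[
\eta_z(j,y)=P_i^{-1/2}\,\tilde\eta\big(j-i,\sqrt{P_i}(y-x)\big),\qquad\kappa_z=\nabla\eta_z .
\]
Then $\eta_z$ is a test function supported on $\{r\le C\ell\}$, and $|\eta_z'|+\sqrt n|\kappa_z|\le C(1+r)^{-2}$. In particular, the integral of $n|\kappa_z(v)|$ in either variable is $\tO(1)$.

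\begin{lemma}\label{L:dipole}
We have $\cE(\eta_z,h)=\nabla h(z)+E_z(h)$, where $E_z(h)=\int\alpha_z\,dh+\int P\beta_z\nabla h$ and
\[
|\alpha_z(v)|+\sqrt n\,|\beta_z(v)|\le C\varrho(z,v),\qquad\varrho=\Big(\frac1{\ell^2}+\frac1{n(1+r)}\Big)\mathbf 1_{r\le C\ell}.
\]
\end{lemma}

\begin{proof}
Replacing $P_j$ by $P_i$ in $\cE$ contributes $(1-i/j)\kappa_z$ to $\beta_z$, which obeys the bound. After this replacement and a rescaling of $y$, the remaining error is $\int\rho h$. Here $\rho$ comes from the cutoff: it is $O(\ell^{-3})$, has total mass $0$, and is supported on $\{|j|+|y|\le C\ell\}$.

Let $M_j=\int_\R\rho_j\,dy$, and let $\upsilon$ be a smooth probability density of width $\ell$ and height $O(\ell^{-1})$. Then $\rho_j-M_j\upsilon$ is the $y$-derivative of a compactly supported function of size $O(\ell^{-2})$. Likewise, $M_j\upsilon$ is the discrete $j$-derivative of such a function. Integrate by parts and undo the rescaling.
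\end{proof}

In either variable, $\int\varrho\le Cn^{-1/2}$ and $\int\varrho^2\le Cn^{-1/2}\ell^{-2}$. Writing $E_z=E_z(g)$, we obtain from Lemma \ref{L:BL} and direct integration that
\begin{equation}\label{E:Ez}
\|\bar E_z\|_2\le C\sigma/\ell,\qquad|\E E_z|\le C\sigma^2,\qquad|E_z(\eta_z)|\le C\sigma^6 .
\end{equation}

\subsection{Proof of Proposition \ref{P:twoloop}}

Let $\xi=\bar X$ and $R_u=R[\kappa_u]$. By \eqref{E:moments}, $\|\xi_u\|_p=O(\sigma)$ for every $p$, and $\E X_u=O(\sigma^2)$. Taylor's formula gives
\begin{equation}\label{E:taylor}
\bar R_u=\frac12\int P\kappa_u\,\overline{\xi^2}+\int P\kappa_u\Big((\E X)\,\xi+\frac16\overline{\xi^3}\Big)+\tO(\sigma^4)\quad\text{in }L^2 .
\end{equation}
The two integrals are $\tO(\sigma^2)$ and $\tO(\sigma^3)$ in $L^2$.

\medskip\noindent\textbf{Step 1: approximate Wick formulas.} Since $\E\Sigma_{\eta_u}=0$, Lemma \ref{L:dipole} gives
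\begin{equation}\label{E:decomp}
\Sigma_{\eta_u}=\xi_u+\bar R_u+\bar E_u .
\end{equation}
So for $M=\xi_{v_1}\cdots\xi_{v_k}$, \eqref{E:IBP} and \eqref{E:Ez} give
\begin{equation}\label{E:wick}
\E[\xi_uM]=\sum_{j=1}^k\kappa_u(v_j)\,\E\prod_{l\ne j}\xi_{v_l}-\E[\bar R_uM]+O(\sigma^{k+1}/\ell).
\end{equation}
Note that $1/\ell\le\sigma^2$. By induction, every moment of $\xi$ of odd degree $d$ is $\tO(\sigma^{d+1})$. Inserting this into \eqref{E:taylor} shows that $\E[\bar R_uM]=\tO(\sigma^{k+3})$ for odd $k$. Returning to \eqref{E:wick},
\begin{equation}\label{E:two}
\E[\xi_u\xi_v]=\kappa_u(v)+\tO(\sigma^4),
\end{equation}
and fourth moments are given by Wick's formula up to $\tO(\sigma^6)$.

For $u=(i,x)$ and $v=(j,y)$, let $\mathsf C(u,v)=P_n^{-1/2}\kappa(j-i,\sqrt{P_n}(y-x))$. If $|i-n|\le C\ell$, then $\kappa_u(v)=\mathsf C(u,v)+O(\sigma^2\ell/n)$. For two points whose indices are this close to $n$, we conclude that
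\begin{equation}\label{E:four}
\Cov(\xi_u^2,\xi_v^2)=2\,\mathsf C(u,v)^2+\tO(n^{-4/3}).
\end{equation}

\medskip\noindent\textbf{Step 2: the second and third moments.} Let $z=(n,0)$. By \eqref{E:taylor} and the bound on odd moments, up to errors $\tO(\sigma^6)$ we have
\[
\Var R_z=\frac14\iint P_u\kappa_z(u)P_v\kappa_z(v)\Cov(\xi_u^2,\xi_v^2)\,du\,dv,\qquad \E[\bar R_z\xi_z^2]=\frac12\int P_v\kappa_z(v)\Cov(\xi_v^2,\xi_z^2)\,dv .
\]
Insert \eqref{E:four}, and then replace $P_v\kappa_z(v)$ by $P_n\mathsf C(z,v)$. The replacement has relative error $O(\ell/n)$ on $\{r\le c\ell\}$. The complementary region contributes $\tO(\sigma^4\ell^{-2})$, by the decay of $\kappa$. Hence
\[
\Var R_z=\frac1{2P_n}\int(\kappa*\kappa)\kappa^2+\tO(n^{-4/3}),\qquad \E[\bar R_z\xi_z^2]=\frac1{P_n}\int\kappa^3+\tO(n^{-4/3}).
\]
Next use \eqref{E:decomp}, together with $\E[\Sigma_{\eta_z}\xi_z]=\kappa_z(z)$, $\E[\Sigma_{\eta_z}R_z]=0$ and $\E[\Sigma_{\eta_z}E_z]=E_z(\eta_z)$. This gives the exact identity
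\[
\E\xi_z^2=\kappa_z(z)-E_z(\eta_z)+\Var(R_z+E_z).
\]
By \eqref{E:Ez}, \eqref{E:wick} and $\sigma^3/\ell=n^{-17/12}$, we get
\[
\E\xi_z^2=\frac2\pi P_n^{-1/2}+\frac1{2P_n}\int(\kappa*\kappa)\kappa^2+\tO(n^{-4/3}),\qquad\E\xi_z^3=-\frac1{P_n}\int\kappa^3+\tO(n^{-4/3}).
\]

\medskip\noindent\textbf{Step 3: the cancellation.} By Step 1, $\E\xi_z^4-3(\E\xi_z^2)^2$ and $\E\xi_z^5$ are $\tO(\sigma^6)$. Since $\E e^{X_z}=1$,
\begin{align*}
-\E X_z=\log\E e^{\xi_z}&=\frac12\E\xi_z^2+\frac16\E\xi_z^3+\tO(\sigma^6)\\
&=\frac1\pi P_n^{-1/2}+\frac1{P_n}\Big(\frac14\int(\kappa*\kappa)\kappa^2-\frac16\int\kappa^3\Big)+\tO(n^{-4/3}).
\end{align*}
The bracket vanishes by \eqref{E:kappa}. \qed

\section{The constant term}\label{S:const}

Because $\E e^{S_n}=1$, we have $-\E S_n=\log\E e^{\bar S_n}$. We will compute the right side up to $o(n)$. A shift by $\phi$ reduces this to an exponential moment of $R[w]$. We first bound such moments, and then evaluate them for smooth weights.

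\begin{lemma}\label{L:apriori}
Let $b$ be compactly supported, with $|b|\le1/8$ and $\int_\R P_i|b_i|\,dx\le Ai$ for all $i$. Then
\[
\log\E e^{\overline{R[b]}}\le C\int P^{1/2}b^2+CA .
\]
\end{lemma}

\begin{proof}
With $Y=\nabla h$, the increment of $R[b]$ under $g\mapsto g+h$ is $\int Pb\,[(e^X-1)Y+e^X\Phi(Y)]$. The second term is at most $\frac18\cB(h)$. Where $X\ge-1$, \eqref{E:young} gives
\[
|b(e^X-1)Y|\le\tfrac14e^X\Phi(Y)+4b^2(e^X-1)^2e^{-X},
\]
and the last term has mean at most $Cb^2P^{-1/2}$. Where $X<-1$, apply Lemma \ref{L:route} with $a=P|b|\mathbf 1_{X<-1}$. By Proposition \ref{P:gaptail}, its mean cost is at most $C\sum_iAi\,e^{-c\sqrt i}\le CA$. Now apply Proposition \ref{P:transport}.
\end{proof}

\begin{prop}\label{P:smooth}
Let $b_i(x)=n^{-1/2}\omega(i/n,x/\sqrt n)$, where $\omega\in C_c^\infty((0,\infty)\times\R)$ is fixed. Then
\[
\log\E e^{\overline{R[b]}}=\frac1{4\pi}\int P^{1/2}b^2+o(n).
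\]
\end{prop}

\begin{proof}
Let $R=R[b]$ and $\mathcal M(\lambda)=\log\E e^{\lambda\bar R}$. For $\lambda\in[0,1]$, let $\prob_\lambda$ be the law $\prob$ tilted by $e^{\lambda R}$. Lemma \ref{L:apriori} gives $0\le\mathcal M\le Cn$ on $[0,2]$. By convexity,
\begin{equation}\label{E:entropy}
H(\prob_\lambda|\prob)=\lambda\mathcal M'(\lambda)-\mathcal M(\lambda)\le\mathcal M(2\lambda)\le Cn .
\end{equation}

\medskip\noindent\textbf{Step 1: integration by parts.} Fix $\chi\in C_c^\infty(\R)$ with $\chi(x)=x$ on $[-1,1]$, and define
\begin{align*}
\Delta&=\frac12\int P_zb_z\big[\chi(X_z)\Sigma_{\eta_z}-\chi'(X_z)\kappa_z(z)\big]\,dz,\\
\Gamma&=\frac12\iint P_zb_z\,P_vb_v\,\kappa_z(v)\,\chi(X_z)\Phi'(X_v)\,dz\,dv .
\end{align*}
Apply \eqref{E:IBP} to $\chi(X_z)e^{\lambda R}$, which is allowed for large $n$ by Lemmas \ref{L:gamma} and \ref{L:apriori}. Integrating over $z$ gives $\E_\lambda\Delta=\lambda\E_\lambda\Gamma$. In particular $\E\Delta=0$, and
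\begin{equation}\label{E:deriv}
\mathcal M'(\lambda)=\lambda\,\E\Gamma+\lambda\,\E_\lambda\bar\Gamma+\E_\lambda\overline{(R-\Delta)} .
\end{equation}
By \eqref{E:two}, $\E[\chi(X_z)\Phi'(X_v)]=\kappa_z(v)+O(\sigma^3)$. By \eqref{E:kappa}, $\int\kappa_z^2=(\pi^{-1}+o(1))P_z^{-3/2}$. Also $P_vb_v=P_zb_z+o(\sqrt n)$ on the support of $\kappa_z$. Hence
\[
\E\Gamma=\frac1{2\pi}\int P^{1/2}b^2+o(n).
\]
It remains to show that the last two terms of \eqref{E:deriv} are $o(n)$, uniformly in $\lambda$.

\medskip\noindent\textbf{Step 2: a criterion.} All our functionals depend only on $g$ in a region $\Omega=\{cn\le i\le Cn,\ |x|\le C\sqrt n\}$, whose measure is $O(n^{3/2})$. Put $\epsilon=n^{-1/8}$, $\Psi(y)=\min(y^2,|y|)$, $Y=\nabla h$, and
\[
N(h)=\int_\Omega\big(h'^2+P\Psi(Y)+Pe^X\Phi(Y)\big).
\]
Call $F$ \emph{flat} if $|F(g+h)-F(g)|\le Z+C\epsilon N(h)$ for all $h$, where $Z$ does not depend on $h$ and $\E Z=o(n)$.

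Suppose that $F$ is flat, and fix $K\in\R$. Where $X\ge-1$ we have $\Psi(Y)\le Ce^X\Phi(Y)$. Where $X<-1$ we use $\Psi(Y)\le|Y|$ and Lemma \ref{L:route}, at a mean cost $o(1)$. So Proposition \ref{P:transport} gives $\log\E e^{K\bar F}=o(n)$. The entropy inequality and \eqref{E:entropy} then give $|\E_\lambda\bar F|\le Cn/|K|+o(n)$. Since $K$ is arbitrary, $\E_\lambda\bar F=o(n)$ uniformly in $\lambda$.

It therefore suffices to prove that $\Gamma$ and $R-\Delta$ are flat. We will use the following observation. Let $A,B\ge0$ be random functions on $\Omega$ with
\begin{equation}\label{E:AB}
B\le\epsilon,\qquad\sup_v\|A(v)\|_2=\tO(n^{-1/2}),\qquad\sup_v\|B(v)\|_2=\tO(n^{-1}).
\end{equation}
Then $\int(A|h'|+PB|Y|)\le\epsilon N(h)+\epsilon^{-1}\int(A^2+PB^2)$, and the last term has mean $\tO(n^{5/8})$.

\medskip\noindent\textbf{Step 3: the functionals are flat.} Since $\Sigma_{\eta_z}=X_z+R_z+E_z$, we have $R-\Delta=F_1-\frac12F_2-\frac12F_3$, where
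\begin{gather*}
F_1=\int P_zb_z\Big[\Phi(X_z)-\frac12X_z\chi(X_z)+\frac12\kappa_z(z)\chi'(X_z)\Big]dz,\\
F_2=\iint P_zb_zP_v\kappa_z(v)\,\chi(X_z)\Phi(X_v)\,dz\,dv,\qquad F_3=\int P_zb_z\,\chi(X_z)E_z(g)\,dz .
\end{gather*}

In $F_1$, $F_2$ and $\Gamma$, multiply $\Phi$ and $\Phi'$ by a smooth cutoff equal to $1$ on $[-1,1]$. The discarded parts are bounded by $\tO(n^{-1/2})\int_\Omega P\vartheta(X)$, where $\vartheta(x)=(e^x+|x|)\mathbf 1_{|x|\ge1}$. They are flat by Proposition \ref{P:gaptail} and the inequality
\[
\vartheta(x+y)\le C\big(e^{|x|}\mathbf 1_{|x|\ge1/2}+e^x\Phi(y)+\Psi(y)\big).
\]

The parts that remain have the form $\int G(X_z,X_v)\,k(dz,dv)$ with $G\in C_c^\infty(\R^2)$. For $F_1$ and $F_2$, both marginals of $|k|$ have density $\tO(n^{1/2})$, and the gradient of $G$ vanishes to second order at the origin. (For $F_1$, $k$ lives on the diagonal.) For $\Gamma$, the marginals have density $\tO(1)$ and the gradient vanishes at the origin. In each case, Taylor's formula bounds the increment by $\int PB|Y|+\tO(n^{-1/2})N(h)$. The function $B$ satisfies \eqref{E:AB} by \eqref{E:moments}. So these parts are flat.

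For $F_3$, put $\delta_z=\chi(X_z+Y_z)-\chi(X_z)$, so that $|\delta_z|\le C\min(|Y_z|,1)$. The increment of $F_3$ is
\[
\int P_zb_z\delta_zE_z(g)\,dz+\int P_zb_z\chi(X_z)E_z(h)\,dz+\int P_zb_z\delta_zE_z(h)\,dz .
\]
The first term is bounded by $\epsilon N(h)+C\epsilon^{-1}\int P_zb_z^2E_z(g)^2dz$. By \eqref{E:Ez}, the last expression has mean $O(n^{5/8})$.

The second term is $\int\tilde\alpha h'+\int P\tilde\beta Y$, where $\tilde\alpha(v)=\int P_zb_z\chi(X_z)\alpha_z(v)\,dz$ and $\tilde\beta$ is defined likewise. By Lemma \ref{L:dipole}, each of $\tilde\alpha(v)$ and $\sqrt n\,\tilde\beta(v)$ is bounded and has mean $O(n^{-1/2})$. By Lemma \ref{L:BL}, each has variance at most $C\int\varrho^2\le Cn^{-1}$. So \eqref{E:AB} holds with $A=|\tilde\alpha|$ and $B=|\tilde\beta|$.

For the third term, we use
\[
|\delta_z|\big(|h'(v)|+\sqrt n|Y_v|\big)\le Cn^{-1/2}\big(h'(v)^2+n\Psi(Y_z)+n\Psi(Y_v)\big).
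\]
Together with $\int\varrho\le Cn^{-1/2}$, this bounds the third term by $Cn^{-1/2}N(h)$. Thus $F_3$ is flat. Integrating \eqref{E:deriv} over $[0,1]$ completes the proof.
\end{proof}

\begin{prop}\label{P:free}
$-\E S_n=\frac4{3\pi}\sqrt t\,n^{3/2}+\big(\frac1{12}-\frac1{2\pi^2}\big)tn+o(n)$.
\end{prop}

\begin{proof}
Let $n$ be large. Take $\varphi=\varphi^k$ approximating $\phi$ as in Lemma \ref{L:cutoff}, and put $u=\nabla\varphi$. Apply \eqref{E:shift} to $F=e^{\cE(\varphi,g)}$, and use $\E\,\cE(\varphi,g)=-\E R[u]$. This gives the exact identity
\begin{equation}\label{E:exact}
\log\E e^{\cE(\varphi,\bar g)}=\frac12\cE(\varphi)-\int P\Big(\Phi(u)-\frac{u^2}2\Big)+\log\E e^{-\overline{R[u]}-F_0},\qquad F_0=\int P\Phi(u)(e^X-1).
\end{equation}
Recall that $|u|\le|w|=\tO(n^{-1/2})$. For fixed $K$, Lemma \ref{L:gamma} gives
\[
\log\E e^{KF_0}\le CK^2\int Pw^4=\tO(n^{1/2}).
\]
The same identity for $2\varphi$, with Lemmas \ref{L:gamma} and \ref{L:apriori}, shows that $e^{\cE(\varphi^k,\bar g)}$ is bounded in $L^2$ as $k\to\infty$. So the left side of \eqref{E:exact} tends to $\log\E e^{\bar S_n}=-\E S_n$. The first two terms on the right tend to $\frac12\cE(\phi)-\frac16\int Pw^3+\tO(n^{1/2})$.

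Given $\delta>0$, take $b$ from Lemma \ref{L:disc}(e). Write the exponent in the last term of \eqref{E:exact} as $A+B$, with $A=-\overline{R[b]}$ and $B=-\overline{R[u-b]}-F_0$. By Lemma \ref{L:apriori} and Lemma \ref{L:disc}(b), for every fixed $K$,
\[
\limsup_{k\to\infty}\log\E e^{KB}\le CK^2\delta n+o(n).
\]
For conjugate exponents $p,q$, H\"older's inequality gives
\[
p\log\E e^{A/p}-\frac pq\log\E e^{-qB/p}\le\log\E e^{A+B}\le\frac1p\log\E e^{pA}+\frac1q\log\E e^{qB}.
\]
Apply Proposition \ref{P:smooth}. Let $k\to\infty$, then $n\to\infty$, then $\delta\to0$, and then $p\to1$. We find
\[
-\E S_n=\frac12\cE(\phi)-\frac16\int Pw^3+\frac1{4\pi}\int P^{1/2}w^2+o(n).
\]
Now use Lemma \ref{L:disc}(a),(d) and $-\frac23J_3+\frac1\pi J_2=\frac1{12}-\frac1{2\pi^2}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:main}]
Summing Proposition \ref{P:twoloop} shows that for some number $c(t)$,
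\[
\E g_n(0)=-\frac2\pi\sqrt{tn}+c(t)+\tO(n^{-1/3}).
\]
Summing again gives $\E S_n=-\frac4{3\pi}\sqrt t\,n^{3/2}+c(t)n+o(n)$. By Proposition \ref{P:free}, $c(t)=-(\frac1{12}-\frac1{2\pi^2})t$. This proves the formula for the mean.

The formula for the variance follows from Proposition \ref{P:clt} and Lemma \ref{L:disc}(a). The error in the mean is $o(\sqrt{v_n})$, so Proposition \ref{P:clt} also gives the limit law.
\end{proof}

\begin{proof}[Proof of Corollary \ref{C:rigid}]
Cover $[-n^K,n^K]$ by $O(n^{K+1/2})$ intervals of length $n^{-1/2}$. Fix $A>0$. By stationarity, Theorem \ref{T:uniform}(ii) and \ref{I:mod}, the probability that $|\bar g_n|$ exceeds $An^{-1/4}\log n$ on a given interval is $O(n^{-cA^2})$. Take $A$ large, and apply the Borel--Cantelli lemma and Theorem \ref{T:main}. For the statement about gaps, note that $m^{(t)}_{n+1}-m^{(t)}_n=\log(n/t)+O(n^{-1/2})$.
\end{proof}

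\appendix

\section{Proof of Lemma \ref{L:disc}}\label{A:disc}

The facts about special functions used below can be found in \cite[Chapters 10, 14, 18, 19]{DLMF}. Expanding $L_m^{(\beta)}$ in the orthogonal polynomials $L_k^{(\alpha)}$ gives
\begin{equation}\label{E:laguerre}
I_m(\alpha,\beta):=\int_0^\infty\lambda^\alpha L_m^{(\beta)}(\lambda)^2e^{-\lambda}d\lambda=\sum_{k=0}^m\Big(\frac{(\beta-\alpha)_{m-k}}{(m-k)!}\Big)^2\frac{\Gamma(k+\alpha+1)}{k!},
\end{equation}
where $(x)_j$ is the rising factorial. In particular, $I_{n-1}(\alpha,1)\le C_\alpha n^{1-\alpha}$ for $-1<\alpha<\frac12$, and $I_{n-1}(\frac12,1)=\tO(\sqrt n)$. Since $L_i-L_{i-1}=-(\lambda/i)L^{(1)}_{i-1}$,
\begin{equation}\label{E:w}
w_i(x)=-\frac{\sqrt t}{2i}\int_0^\infty\lambda^{1/2}e^{-|x|\sqrt{\lambda/t}}L^{(1)}_{i-1}(\lambda)L^{(1)}_{n-1}(\lambda)e^{-\lambda}\,d\lambda .
\end{equation}

\medskip\noindent\textbf{Part (a).} By Parseval's identity, $\cE(\phi)=\frac{\sqrt t}2I_{n-1}(-\frac12,1)$ and $v_n=\frac{\sqrt t}2I_{n-1}(-\frac12,0)$. For the first, use $((3/2)_j/j!)^2=\frac4\pi(j+1)+O(1)$ and Vandermonde's identity
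\[
\sum_{k=0}^m(m-k+1)\frac{\Gamma(k+1/2)}{k!}=\sqrt\pi\,\frac{(5/2)_m}{m!}=\frac43m^{3/2}+O(m^{1/2}).
\]
For the second, use $((1/2)_j/j!)^2=\frac1{\pi(j+1)}+O((j+1)^{-2})$.

\medskip\noindent\textbf{Part (b).} Taking differences in \eqref{E:poisson} and using $2P_i=P_{i+1}+P_{i-1}$,
\begin{equation}\label{E:harmonic}
w_i''+P_{i+1}(w_{i+1}-w_i)+P_{i-1}(w_{i-1}-w_i)=\mathbf 1_{i=n}\,\delta_0 .
\end{equation}
Since $\int(w^2+w'^2)<\infty$, $w$ vanishes at infinity. A global extremum attained at $(i,x)\ne(n,0)$ is also attained at $(i+1,x)$, by \eqref{E:harmonic}. So a nonzero global extremum is attained at $(n,0)$, where $w_n$ has a convex kink. Hence
\[
0\le-w\le-w_n(0)=\frac{\sqrt t}{2n}I_{n-1}(\tfrac12,1)=\tO(n^{-1/2}).
\]
Integrating \eqref{E:w} in $x$ gives $\int_\R P_iw_i\,dx=-\min(i,n)$.

\medskip\noindent\textbf{Part (c).} Let $f_i(\omega)$ be the Fourier transform of $\nabla\gamma_i$, which is real. By \eqref{E:harmonic}, for $i\le n-2$,
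\[
P_{i+1}(f_{i+1}-f_i)=\omega^2f_i+P_{i-1}(f_i-f_{i-1}),\qquad P_0=0 .
\]
So $|f_i|$ is nondecreasing for $i\le n-1$, and the same holds for $N_i=\int_\R(\nabla\gamma_i)^2dx$. It follows that
\[
\sum_{i<n/2}P_i^{1/2}N_i\le C\sum_{i\ge n/2}P_i^{1/2}N_i\le Cn^{-1/2}v_n .
\]

\medskip\noindent\textbf{Parts (d) and (e).} For $r>0$ and $y\in\R$, let $i=\lceil nr^2\rceil$ and $\mathsf a_n(r,y)=\sqrt{P_i}\,w_i(2\sqrt{tn}\,y)$. For $p=2,3$,
\[
\int P^{(p-1)/2}w^p=4tn\iint\mathsf a_n^p\,j_n\,dr\,dy,\qquad j_n(r)=\frac{\sqrt i+\sqrt{i-1}}{2\sqrt i}\in[\tfrac12,1],
\]
and $j_n\to1$ pointwise.

Substitute $\lambda=k^2/(4n)$ in \eqref{E:w}. The Mehler--Heine formula gives $m^{-1}L^{(1)}_{m-1}(u/m)\to u^{-1/2}\mathrm J_1(2\sqrt u)$, where $\mathrm J_\nu$ is the Bessel function. Also $|L^{(1)}_{m-1}(\lambda)|\le me^{\lambda/2}$. By dominated convergence, for $y\ne0$,
\[
\mathsf a_n(r,y)\to\mathsf a(r,y):=-\frac12\int_0^\infty e^{-k|y|}\mathrm J_1(kr)\mathrm J_1(k)\,dk .
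\]
For a dominating function, use $e^{-u}\le C_qu^{-q}$ in \eqref{E:w}, followed by Cauchy--Schwarz with $I_{i-1}(s-1,1)$ and $I_{n-1}(2-s-q,1)$. This gives $|\mathsf a_n|\le Cr^{1-s}|y|^{-q}$ whenever $1\le s<\frac32$ and $\frac32<s+q<3$. Taking $s\in\{1.3,1.4\}$ and $q\in\{\frac14,1\}$,
\[
|\mathsf a_n|\le C\min(r^{-0.3},r^{-0.4})\min(|y|^{-1/4},|y|^{-1}).
\]
This function is in $L^3$, and in $L^2$ on each strip $\{r\le M\}$. Moreover $\iint_{r>M}\mathsf a_n^2\le C\cE(\phi)n^{-3/2}/M\le C/M$. Therefore $\mathsf a_n\to\mathsf a$ in $L^2\cap L^3$. Approximating $\mathsf a$ in $L^2$ by smooth functions with compact support in $\{r>0\}$ proves (e). It also follows that (d) holds with $J_p=\iint\mathsf a^p\,dr\,dy$. We now evaluate these two integrals.

By \cite[Section 13.22]{Wat}, $\mathsf a=-(2\pi\sqrt r)^{-1}Q_{1/2}(u)$, where $u=(1+r^2+y^2)/(2r)$ and $Q_{1/2}$ is the Legendre function of the second kind. The set $\{u\le u_0\}$ is the disc $(r-u_0)^2+y^2\le u_0^2-1$. Its mass under $dr\,dy/r$ is $2\pi(u_0-1)$. By \cite[Section 14.17]{DLMF}, $\int_1^\infty Q_\nu^2=\psi'(\nu+1)/(2\nu+1)$, where $\psi'$ is the trigamma function. Thus
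\[
J_2=\frac1{2\pi}\int_1^\infty Q_{1/2}(u)^2\,du=\frac1{4\pi}\Big(\frac{\pi^2}2-4\Big)=\frac\pi8-\frac1\pi .
\]

For $y>0$, let $\mathsf b=-\frac12\int_0^\infty e^{-ky}\mathrm J_0(kr)\mathrm J_1(k)\,dk$. Then $(\mathsf a,\mathsf b)$ is the gradient of the Newtonian potential of the unit disc in $\R^3$. It decays quadratically at infinity and has a logarithmic singularity at $(1,0)$. It satisfies
\[
\partial_y\mathsf a=\partial_r\mathsf b,\qquad\partial_y\mathsf b=-\partial_r\mathsf a-\mathsf a/r,\qquad\mathsf b(r,0+)=-\tfrac12\mathbf 1_{r<1}.
\]
The first two equations give
\[
\partial_r\big(r(\mathsf a^3-3\mathsf a\mathsf b^2)\big)+\partial_y\big(r(3\mathsf a^2\mathsf b-\mathsf b^3)\big)=-2\mathsf a^3 .
\]
Integrating over $\{r>0,\ y>0\}$, and recalling that $\mathsf a$ is even in $y$, we get
\[
J_3=\frac1{16}-\frac32\int_0^1r\,\mathsf a(r,0)^2\,dr .
\]
For $r<1$, $\mathsf a(r,0)=-(\mathbf K(r)-\mathbf E(r))/(\pi r)$, where $\mathbf K,\mathbf E$ are the complete elliptic integrals with modulus $r$. Their differential equations give
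\[
\frac{(\mathbf K-\mathbf E)^2}r=\frac12\frac d{dr}\big(\mathbf E^2-(1-r^2)\mathbf K^2\big).
\]
So the last integral equals $1/(2\pi^2)$, and $J_3=\frac1{16}-\frac3{4\pi^2}$. \qed

\end{document}
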